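\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remarks}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\oW}{\overline{W}}

\begin{document}

\title[Tamed Euler approximation by the maximum principle]{A Maximum Principle Proof of the Tamed Euler Error Bounds for Invariant Measures of Particle Systems and McKean--Vlasov Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 65C30; Secondary 35B50, 60H35, 60K35}
\keywords{McKean--Vlasov equations, interacting particle systems, invariant measures, tamed Euler schemes, Wasserstein distance, maximum principle}

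\begin{abstract}
We give a short proof of the time-uniform $W_1$ bounds of Cheng, Li, Liu and Liu for tamed Euler approximations of weakly interacting particle systems and McKean--Vlasov equations with locally H\"older, superlinear drift. A two-point maximum principle bounds the gradient of the solution of the $N$-particle Kolmogorov equation. It\^o's formula turns this bound into one stability inequality, which yields the relaxation, discretization and finite-particle errors together. No coupled process is constructed, and no theorem on contraction, propagation of chaos or geometric ergodicity is quoted. The whole original range of parameters is covered, with the same exponential rate and with constants that are no larger.
\end{abstract}

\maketitle

\section{Introduction}

Invariant measures of mean-field diffusions are rarely explicit, and they are usually computed by running a discretized particle system for a long time. This paper concerns the error of that procedure for the McKean--Vlasov equation
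\begin{equation}\label{MV}
d\bar X_t=\sqrt2\,dB_t+b(\bar X_t)\,dt+G\circledast\mu_{\bar X_t}(\bar X_t)\,dt,\qquad \bar X_0\sim\mu_0,
\end{equation}
in $\rr^d$. Here $\mu_Y$ is the law of $Y$ and $G\circledast\mu(x):=\int G(x,y)\,\mu(dy)$. The associated particle system in $(\rr^d)^N$ is
\begin{equation}\label{IPS}
dX^N_t=\sqrt2\,dB_t+F(X^N_t)\,dt,
\end{equation}
where $B=(B^1,\dots,B^N)$ is now a standard Brownian motion in $(\rr^d)^N$ and
\[
F_i(x):=b(x^i)+G_i(x),\qquad G_i(x):=\frac1{N-1}\sum_{j\ne i}G(x^i,x^j).
\]
We include the Langevin diffusion as the case $N=1$, $G=0$, in which averages over $j\neq i$ are read as zero.

For superlinear $b$, the explicit Euler scheme is stabilized by taming \cite{HJK12,Sabanis13}, that is, by using a drift $b_\alpha$ of linear growth in place of $b$. With step size $\theta$, the interpolated scheme $\tX^N=(\tX^{1,N},\dots,\tX^{N,N})$ starts from $\mu_0^{\otimes N}$, independently of $B$, and satisfies
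\begin{equation}\label{TEM}
\tX^{i,N}_t=\tX^{i,N}_{k\theta}+(t-k\theta)\bigl[b_\alpha(\tX^{i,N}_{k\theta})+G_i(\tX^N_{k\theta})\bigr]+\sqrt2\,(B^i_t-B^i_{k\theta})
\end{equation}
for $t\in[k\theta,(k+1)\theta]$. The main theorem of Cheng, Li, Liu and Liu \cite[Theorem~2.13]{CLLL} compares it with the invariant law $\pi^{MV}$ of \eqref{MV}. For a locally $\beta$-H\"older drift that is dissipative at infinity, and for weak interaction, they prove
\[
W_1(\mu_{\tX^{i,N}_T},\pi^{MV})\le C\bigl(e^{-cT}+\theta^{\min\{\alpha,\beta/2\}}+N^{-1/2}\bigr)
\]
with explicit constants. They also prove companion bounds for the invariant law of \eqref{IPS}.

Such estimates are commonly obtained from the reflection coupling of Lindvall and Rogers \cite{LR86}, in the approximate componentwise form due to Eberle \cite{Eberle16}. This method gives uniform propagation of chaos in \cite{DEGZ20,LWZ21}, and related couplings give bounds for numerical schemes in \cite{BH,BMW,ZS}. The proof in \cite{CLLL}, the only one we know under its hypotheses, is of this type. It couples \eqref{IPS} with \eqref{TEM} through a cutoff mixture of reflected and synchronous noise, develops the It\^o calculus of the distances, including on their zero sets, iterates over the grid, and removes the cutoff. Further couplings give contraction of the exact dynamics. The relaxation and finite-particle terms for \eqref{MV} are then imported from \cite{LWZ21}, through a remark there on non-gradient drifts.

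We work with the Kolmogorov equation instead, and the ingredients have the following origins. Doubling of variables for Lipschitz bounds is the method of Ishii and Lions \cite{IL90}; see \cite{AC11} for the elementary form used here. Porretta and Priola \cite{PP13} explain that it is the analytic counterpart of reflection coupling, and Porretta \cite{Porretta24} uses it for long-time decay. Our comparison function and rate are those of Liu, Wu and Zhang \cite{LWZ21}. Inequality \eqref{twopoint} below is a dual form of their contraction estimate, and they also pass from a two-point bound to a gradient bound, for the Poisson equation.

Measuring a discretization error along the backward equation goes back to Talay and Tubaro \cite{TT90}, and a time-uniform version is in \cite{CDO21}. Huang \cite{Huang} proves propagation of chaos by combining Duhamel's formula for the decoupled dynamics with reflection coupling. Schuh and Souttar \cite{SS} treat numerical and mean-field errors in a common framework, with contraction as a hypothesis.

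The simplification comes from two points.
\begin{enumerate}
\item In the coupling proofs, the cutoff handles the times at which some pairs of particles coincide and others do not. At a maximum point this situation is harmless, because a coinciding pair is simply moved in parallel. A gradient estimate uniform in $N$ therefore follows from the first and second derivative tests (Proposition~\ref{grad}).
\item The scheme and $N$ independent stationary solutions of \eqref{MV} both solve \eqref{IPS} up to a small error in the drift. One inequality (Proposition~\ref{stab}) compares them directly and gives all three error terms. It also gives the existence of the invariant laws of \eqref{MV} and \eqref{IPS}.
\end{enumerate}
Beyond textbook facts we quote two results, both qualitative: well-posedness of the equations, and classical solvability of a linear parabolic equation. We recover Theorems~2.5, 2.7, 2.9, 2.12 and 2.13 and Corollary~2.14 of \cite{CLLL}; see Remark~\ref{compare}. The applications to empirical measures and concentration in that paper are not revisited.

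Section~2 contains the assumptions and the statements. Section~3 treats the Langevin diffusion and the particle system, and Section~4 treats the McKean--Vlasov equation. The moment estimates are proved in the appendix.

\section{Preliminaries}

\subsection{Notations and assumptions}

We write $|\cdot|$ for Euclidean norms, $\|Y\|_p:=(\EE|Y|^p)^{1/p}$, and $\PP_p$ for the probability measures with finite $p$-th moment. On $(\rr^d)^N$ let $d_{l^1}(x,y):=\sum_i|x^i-y^i|$, and let $\oW:=N^{-1}W_{1,d_{l^1}}$ be the normalized $1$-Wasserstein distance. By Kantorovich--Rubinstein duality,
\begin{equation}\label{KR}
N\,\oW(\mu,\nu)=\sup\{\mu(f)-\nu(f):\ f\text{ bounded and $1$-Lipschitz for }d_{l^1}\}.
\end{equation}
Thus $\oW(\cdot,\nu)$ is convex and weakly lower semicontinuous. The marginals satisfy
\begin{equation}\label{marg}
\frac1N\sum_{i=1}^NW_1(\mu^i,\nu^i)\le\oW(\mu,\nu),\quad\text{with equality for product measures}.
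\end{equation}
To see this, project a coupling to each coordinate; for the equality, take a product of optimal couplings.

The assumptions on the coefficients are those of \cite{CLLL}.
\begin{enumerate}
\item[\bf(A1)] There are $L>0$, $l\ge0$ and $\beta\in(0,1]$ with $\varkappa:=l+\beta-1>0$ and
\[
|b(x)-b(y)|\le L(1+|x|^l+|y|^l)|x-y|^\beta .
\]
\item[\bf(A2)] For a fixed $\alpha\in(0,\frac12]$, put $b_\alpha(x):=b(x)/(1+\theta^\alpha|x|^\varkappa)$. There are $c_1,c_2,\theta^*>0$ such that $\langle x,b_\alpha(x)\rangle\le-c_1|x|^2+c_2$ whenever $0<\theta<\theta^*$.
\item[\bf(A3)] There is a continuous $\beta_0$ on $(0,\infty)$ with $\limsup_{r\to\infty}\beta_0(r)/r<0$ and
\[
\langle x-y,\,b(x)-b(y)+G(x,z)-G(y,z)\rangle\le\beta_0(|x-y|)\,|x-y|
\]
for all $x\ne y$ and all $z$.
\item[\bf(A4)] For some $M\in\rr$, $\beta_0(r)\le Mr$ for all $r>0$.
\item[\bf(A5)] $G$ is $C^1$, and the operator norms $L_x:=\|\nabla_xG\|_\infty$ and $L_y:=\|\nabla_yG\|_\infty$ are finite.
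\end{enumerate}
Set
\[
K:=|b(0)|+2L,\quad g_0:=|G(0,0)|,\quad K_G:=\max\{g_0,L_x,L_y\},\quad \lambda:=c_1-L_x-L_y .
\]
The remaining restrictions in \cite{CLLL} on $c_1$, $\theta$ and $\mu_0$ are replaced by one weaker condition.
\begin{enumerate}
\item[\bf(S)] $0<\theta<\min\{1,\theta^*\}$, $\;2K^2\theta^{1-2\alpha}\le\lambda$, and $m_q:=\mu_0(|\cdot|^q)<\infty$ for some real $q\ge\max\{2,2\varkappa+1\}$.
\end{enumerate}
In particular $\lambda>0$. Taking $y=0$ in {\bf(A1)} gives $|b(x)|\le K(1+|x|^{\varkappa+1})$, and hence
\begin{equation}\label{tame}
|b_\alpha(x)|\le K\theta^{-\alpha}(1+|x|),\qquad |b(x)-b_\alpha(x)|\le2K\theta^\alpha(1+|x|^{2\varkappa+1}).
\end{equation}
Letting $\theta\downarrow0$ shows that the inequality in {\bf(A2)} also holds for $b$. Since $|G(x,y)|\le g_0+L_x|x|+L_y|y|$, Young's inequality gives, with $C_*:=2d+2c_2+g_0^2/\lambda$,
\begin{equation}\label{lyap1}
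2d+2\langle x,b(x)+G(x,y)\rangle\le C_*-\lambda|x|^2+L_y(|y|^2-|x|^2),\qquad x,y\in\rr^d .
\end{equation}
The last term cancels on summing over pairs of particles. So the generator $\cA:=\Delta+\langle F,\nabla\rangle$ of \eqref{IPS} satisfies
\begin{equation}\label{lyapN}
\cA|x|^2\le NC_*-\lambda|x|^2,\qquad x\in(\rr^d)^N .
\end{equation}

Following \cite{LWZ21}, define $h$ by $h(0)=0$ and
\[
h'(r):=\frac14\int_r^\infty s\,\exp\Bigl(\frac14\int_r^s\beta_0(u)\,du\Bigr)ds,\qquad\text{so that}\quad 4h''+\beta_0h'=-r .
\]
The assumptions give $-Cr^\beta\le\beta_0(r)\le Mr$ on $(0,1]$, so $h\in C^2([0,\infty))$. If $\beta_0(u)\le-au$ for $u\ge r_0$, with $a>0$, then $h'\le1/a$ on $[r_0,\infty)$. Thus $h'$ is positive and bounded. The weak interaction condition is
\begin{enumerate}
\item[\bf(H)] $L_y\|h'\|_\infty<1$.
\end{enumerate}
For $\eps>0$ put $h_\eps(r):=h(r)+\eps r$ and
\begin{align*}
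H_\eps&:=\|h'\|_\infty+\eps, & K_\eps&:=\frac{1-\eps M-L_yH_\eps}{H_\eps},\\
S_\eps&:=\sup_{r>0}\frac r{h_\eps(r)}\le\frac1\eps, & \Lambda_\eps&:=S_\eps\,h_\eps'(0).
\end{align*}
We fix any $\eps>0$ with $K_\eps>0$; by {\bf(H)}, every small $\eps$ qualifies. From {\bf(A4)} and $h_\eps(r)\le H_\eps r$ we get
\begin{equation}\label{key}
4h_\eps''(r)+\beta_0(r)h_\eps'(r)+L_yH_\eps r\le-K_\eps H_\eps r\le-K_\eps h_\eps(r),\qquad r>0 .
\end{equation}

The two quoted results are the following special cases of \cite[Theorem~2.1]{Wang18} and \cite[Theorem~2.2]{KLL10}.
\begin{enumerate}
\item[\bf(W)] Let $\mathfrak b:\rr^n\times\PP_1\to\rr^n$ be continuous and bounded on bounded sets. Suppose that $|\mathfrak b(0,\mu)|\le C(1+\mu(|\cdot|))$ and
\[
\langle x-y,\mathfrak b(x,\mu)-\mathfrak b(y,\nu)\rangle\le C|x-y|\bigl(|x-y|+W_1(\mu,\nu)\bigr).
\]
Then $dY_t=\sqrt2\,dB_t+\mathfrak b(Y_t,\mu_{Y_t})\,dt$ is strongly and weakly well posed in $\PP_1$. If $\mu_{Y_0}\in\PP_2$, then $\EE\sup_{t\le T}|Y_t|^2<\infty$ for all $T$.
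\item[\bf(P)] Let $F$ be a locally H\"older vector field on $\rr^n$ and $\cA=\Delta+\langle F,\nabla\rangle$. Suppose that $\cA\varphi\le C\varphi$ for some $C>0$ and some $\varphi\in C^2$ tending to $+\infty$ at infinity. Then for every bounded continuous $f$ there is a bounded continuous $u$ on $[0,\infty)\times\rr^n$, of class $C^{1,2}$ for $t>0$, with
\begin{equation}\label{kolm}
\partial_tu=\cA u\quad(t>0),\qquad u(0,\cdot)=f .
\end{equation}
\end{enumerate}
By {\bf(A1)} and {\bf(A3)--(A5)}, {\bf(W)} applies to \eqref{MV} and \eqref{IPS}. By \eqref{lyapN}, {\bf(P)} applies to our $F$ with $\varphi=1+|x|^2$.

\subsection{Langevin diffusion and interacting particle system}

For the given $N$ and $\theta$, let
\[
C_r:=\sup_{t\ge0}\EE|\tX^{1,N}_t|^r,\qquad \sigma^2:=2d+4K^2(1+C_2)+6K_G^2(1+2C_2),
\]
and
\begin{equation}\label{Etheta}
\begin{aligned}
\cE_\theta:={}&2K(1+C_{2\varkappa+1})\,\theta^\alpha+L\Bigl(1+2\bigl(C_{\frac{2l}{2-\beta}}\bigr)^{1-\frac\beta2}\Bigr)\sigma^\beta\theta^{\frac\beta2}\\
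&+(L_x+L_y)\,\sigma\,\theta^{\frac12}.
\end{aligned}
\end{equation}
All these moments have order at most $q$, because $(2-\beta)(2\varkappa+1)-2l=2\varkappa(1-\beta)+\beta>0$. Lemma~\ref{mom} bounds them independently of $N$ and $\theta$. Hence $\cE_\theta=O(\theta^{\min\{\alpha,\beta/2\}})$ uniformly in $N$.

\begin{thm}\label{thmIPS}
Assume {\bf(A1)--(A5)}, {\bf(H)} and {\bf(S)}. Let $N\ge2$, or let $N=1$ and $G=0$. Then \eqref{IPS} has a unique invariant law $\pi^N$ in $\PP_2$, and for every $T>0$,
\begin{equation}\label{bdIPS}
\oW(\mu_{\tX^N_T},\pi^N)\le\Lambda_\eps e^{-K_\eps T}\,\oW(\mu_0^{\otimes N},\pi^N)+\frac{\Lambda_\eps}{K_\eps}\,\cE_\theta .
\end{equation}
\end{thm}

\begin{thm}\label{thmInv}
In the setting of Theorem~\ref{thmIPS}, the chain $(\tX^N_{k\theta})_{k\ge0}$ has exactly one invariant law $\pi^{{\rm TEM},N}_\theta$, and
\[
\oW(\pi^{{\rm TEM},N}_\theta,\pi^N)\le\frac{\Lambda_\eps}{K_\eps}\,\cE_\theta .
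\]
\end{thm}

\subsection{McKean--Vlasov equation}

\begin{thm}\label{thmMV}
Assume {\bf(A1)--(A5)}, {\bf(H)} and {\bf(S)}. Then \eqref{MV} has a unique invariant law $\pi^{MV}$ in $\PP_2$, and
\begin{equation}\label{mbound}
\mathfrak m:=\pi^{MV}(|\cdot|^2)^{1/2}\le\sup_{t\ge0}\|\bar X_t\|_2<\infty .
\end{equation}
For all $N\ge2$, $1\le i\le N$ and $T>0$,
\begin{equation}\label{bdMV}
\begin{aligned}
W_1(\mu_{\tX^{i,N}_T},\pi^{MV})&\le\oW\bigl(\mu_{\tX^N_T},(\pi^{MV})^{\otimes N}\bigr)\\
&\le\Lambda_\eps e^{-K_\eps T}W_1(\mu_0,\pi^{MV})+\frac{\Lambda_\eps}{K_\eps}\Bigl(\cE_\theta+\frac{L_y\mathfrak m}{\sqrt{N-1}}\Bigr).
\end{aligned}
\end{equation}
\end{thm}

\begin{corollary}\label{corMV}
In the setting of Theorem~\ref{thmMV}, the first marginal $\pi^{{\rm TEM},N,1}_\theta$ of $\pi^{{\rm TEM},N}_\theta$ satisfies
\[
W_1(\pi^{{\rm TEM},N,1}_\theta,\pi^{MV})\le\frac{\Lambda_\eps}{K_\eps}\Bigl(\cE_\theta+\frac{L_y\mathfrak m}{\sqrt{N-1}}\Bigr).
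\]
\end{corollary}

The restriction to $\PP_2$ excludes no invariant law; see Remark~\ref{noother}.

\begin{remarks}\label{compare}
We check that these statements contain those of \cite{CLLL}.

\emph{Hypotheses.} That paper requires $\theta<\min\{\frac14,\theta^*\}$ and an even integer $q\ge\max\{2,2\varkappa+1\}$. In the Langevin case, its threshold $\eta$ (if $\alpha<\frac12$) or its condition (A2$'$) (if $\alpha=\frac12$) gives $4K^2\theta^{1-2\alpha}<c_1=\lambda$. In the interacting case, its threshold $\widetilde\eta$ or its condition (A5$'$) gives
\[
8K^2\theta^{1-2\alpha}<c_1-L_x-\sqrt2K_G\le\lambda .
\]
So {\bf(S)} holds in every case. The admissible values of $\eps$ and the rate $K_\eps$ are the same; the rate is called $\widetilde K_\eps$ there when $G\ne0$.

\emph{Constants.} With $A_\eps:=S_\eps\sup_{r>0}h_\eps(r)/r$, the bound of \cite[Theorem~2.13]{CLLL} is
\[
A_\eps e^{-K_\eps T}W_1(\mu_0,\pi^{MV})+\frac{S_\eps}{K_\eps}\bigl(\Gamma_3\theta^\alpha+\Gamma_4\theta^{\frac\beta2}+\Gamma_5\theta^{\frac12}\bigr)+\frac{A_\eps L_y\sup_t\|\bar X_t\|_2}{K_\eps\sqrt{N-1}} .
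\]
The expression in parentheses is $H_\eps$ times \eqref{Etheta}, after replacing $C_r$ by its supremum over $N$ and $\theta$, and $4K^2$ by $16K^2$ in $\sigma^2$. It is therefore at least $H_\eps\cE_\theta$. The same holds for $\Gamma_1\theta^\alpha+\Gamma_2\theta^{\beta/2}$ in the Langevin case, where $8K^2$ takes the place of $16K^2$. Finally,
\[
\Lambda_\eps\le A_\eps\le S_\eps H_\eps,\qquad\text{since}\quad h_\eps'(0)=\lim_{r\downarrow0}\frac{h_\eps(r)}r\le\sup_{r>0}\frac{h_\eps(r)}r\le H_\eps .
\]
Each term in our bounds is thus at most the corresponding term in \cite{CLLL}. The statements there for $W_{1,d_{l^1}}$ follow on multiplying by $N$.
\end{remarks}

\section{Proof of the main results for the Langevin diffusion and the interacting particle system}

We say that a continuous adapted process $Y$ in $(\rr^d)^N$ has \emph{defect at most $a$} if $\EE|Y_t|<\infty$ for all $t$ and
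\[
dY_t=\sqrt2\,dB_t+\bigl(F(Y_t)+\xi_t\bigr)dt,\qquad \EE|\xi^i_t|\le a\quad\text{for all }i\text{ and }t,
\]
where $B$ is a Brownian motion for the underlying filtration and $\xi$ is progressively measurable. We begin with two a priori estimates, whose proofs are in the appendix.

\begin{lem}\label{mom}
\begin{enumerate}
\item[\rm(a)] Let $D:=c_2+\frac\lambda2+d+q-2$. For $0<r\le q$,
\[
C_r\le R^r,\qquad R:=\max\bigl\{m_q^{1/q},\,4g_0/\lambda,\,2\sqrt{D/\lambda}\bigr\}.
\]
\item[\rm(b)] Every solution of \eqref{MV} or \eqref{IPS} with initial law in $\PP_2$ has second moments bounded uniformly in time.
\end{enumerate}
\end{lem}

\begin{lem}\label{defTEM}
The scheme $\tX^N$ has defect at most $\cE_\theta$.
\end{lem}

The next proposition is the central step.

\begin{prop}[Gradient estimate]\label{grad}
Let $f$ be bounded and $1$-Lipschitz for $d_{l^1}$, and let $u$ be the solution of \eqref{kolm} given by {\bf(P)}. Then
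\[
|\nabla_iu(t,x)|\le\Lambda_\eps e^{-K_\eps t},\qquad t>0,\quad x\in(\rr^d)^N,\quad 1\le i\le N,
\]
where $\nabla_i$ is the gradient in $x^i$.
\end{prop}

\begin{proof}
Put $\rho(z):=\sum_ih_\eps(|z^i|)$ and $c(t):=S_\eps e^{-K_\eps t}$. We prove
\begin{equation}\label{twopoint}
u(t,x)-u(t,y)\le c(t)\,\rho(x-y).
\end{equation}
The proposition follows on taking $y^j=x^j$ for $j\ne i$, dividing by $|x^i-y^i|$, and letting $y^i\to x^i$.

Fix $T,\delta>0$ and let $v(t,x):=u(t,x)-\delta(|x|^2+2NC_*t)$. By \eqref{lyapN},
\begin{equation}\label{strict}
\partial_tv<\cA v\qquad\text{for }t>0 .
\end{equation}
As $T$ and $\delta$ are arbitrary, it suffices to show that
\[
\Phi(t,x,y):=v(t,x)-u(t,y)-c(t)\,\rho(x-y)\le0\qquad\text{for }0\le t\le T .
\]
Suppose that this fails. Since $u$ is bounded and $\rho(z)\ge\eps|z|$, we have $\Phi\to-\infty$ as $|x|+|y|\to\infty$, uniformly in $t\in[0,T]$. So $\Phi$ attains a positive maximum at some $(t,x,y)$. Here $t>0$, because $f(x)-f(y)\le d_{l^1}(x,y)\le S_\eps\rho(x-y)$. Set
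\[
r_i:=|x^i-y^i|,\qquad \bar r_i:=\frac1{N-1}\sum_{j\ne i}r_j,\qquad I:=\{i:r_i>0\},
\]
and $e_i:=(x^i-y^i)/r_i$ for $i\in I$. We vary the maximum point in three ways. Below, $v$ is evaluated at $(t,x)$ and $u$ at $(t,y)$.

\emph{Time.} Since $t>0$, we have $\partial_t\Phi\ge0$, that is,
\begin{equation}\label{time}
\partial_tv-\partial_tu\ge-K_\eps c(t)\,\rho(x-y).
\end{equation}

\emph{Drift.} Move $(x,y)$ to $(x+sF(x),y+sF(y))$ with $s\ge0$. By {\bf(A3)} and {\bf(A5)}, the right derivative of the $i$-th distance at $s=0$ is
\[
\begin{cases}
\langle e_i,F_i(x)-F_i(y)\rangle\le\beta_0(r_i)+L_y\bar r_i, & i\in I,\\
|F_i(x)-F_i(y)|\le L_y\bar r_i, & i\notin I .
\end{cases}
\]
The right derivative of $\Phi$ is nonpositive. Using $0<h_\eps'\le H_\eps$ and $L_y\sum_i\bar r_i=L_y\sum_{i\in I}r_i$, we obtain
\begin{equation}\label{drift}
\langle F(x),\nabla v\rangle-\langle F(y),\nabla u\rangle\le c(t)\sum_{i\in I}\bigl[\beta_0(r_i)h_\eps'(r_i)+L_yH_\eps r_i\bigr].
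\end{equation}

\emph{Diffusion.} For each $i$ choose an orthonormal basis of $\rr^d$, containing $e_i$ if $i\in I$. For the vector $e_i$, move $(x^i,y^i)$ to $(x^i+se_i,\,y^i-se_i)$. For small $|s|$ this changes $r_i$ into $r_i+2s$. For every other basis vector $w$, and for all of them if $i\notin I$, move $(x^i,y^i)$ to $(x^i+sw,\,y^i+sw)$. This leaves $\rho(x-y)$ unchanged. Along each of these $Nd$ lines, $\Phi$ is $C^2$ near $s=0$ and has nonpositive second derivative at $s=0$. Summing over the lines gives
\begin{equation}\label{diff}
\Delta v-\Delta u\le c(t)\sum_{i\in I}4h_\eps''(r_i).
\end{equation}

Add \eqref{drift} and \eqref{diff}, and then use \eqref{key} and \eqref{time}:
\[
\cA v-\cA u\le-K_\eps c(t)\,\rho(x-y)\le\partial_tv-\partial_tu .
\]
Since $\partial_tu=\cA u$, this contradicts \eqref{strict}.
\end{proof}

\begin{prop}[Stability]\label{stab}
Let $Y$ and $Y'$, possibly defined on different probability spaces, have defects at most $a$ and $a'$. Then for every $T>0$,
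\[
\oW(\mu_{Y_T},\mu_{Y'_T})\le\Lambda_\eps e^{-K_\eps T}\,\oW(\mu_{Y_0},\mu_{Y'_0})+\frac{\Lambda_\eps}{K_\eps}(a+a').
\]
\end{prop}

\begin{proof}
Take $f$ and $u$ as in Proposition~\ref{grad}. For $t<T$, It\^o's formula and \eqref{kolm} give
\[
d\,u(T-t,Y_t)=\bigl\langle\nabla u(T-t,Y_t),\ \xi_t\,dt+\sqrt2\,dB_t\bigr\rangle .
\]
The stochastic integral is a martingale because $\nabla u$ is bounded. Take expectations and let $t\uparrow T$, using that $u$ is bounded and continuous. This yields
\[
|\EE f(Y_T)-\EE u(T,Y_0)|\le\int_0^T\Lambda_\eps e^{-K_\eps(T-t)}\sum_i\EE|\xi^i_t|\,dt\le N\frac{\Lambda_\eps}{K_\eps}\,a,
\]
and likewise for $Y'$. By Proposition~\ref{grad}, $u(T,\cdot)$ is $\Lambda_\eps e^{-K_\eps T}$-Lipschitz for $d_{l^1}$, so
\[
|\EE u(T,Y_0)-\EE u(T,Y_0')|\le N\Lambda_\eps e^{-K_\eps T}\,\oW(\mu_{Y_0},\mu_{Y'_0}).
\]
Add the three bounds and apply \eqref{KR}.
\end{proof}

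\begin{proof}[\bf Proof of Theorem \ref{thmIPS}]
For $\mu\in\PP_2$, let $P_t\mu$ be the law at time $t$ of the solution of \eqref{IPS} started from $\mu$. Solutions have defect $0$, so Proposition~\ref{stab} gives
\begin{equation}\label{contr}
\oW(P_t\mu,P_t\nu)\le\Lambda_\eps e^{-K_\eps t}\,\oW(\mu,\nu),\qquad\mu,\nu\in\PP_2 .
\end{equation}
The invariant law now comes from the usual Cauchy argument (as in \cite{Wang18}). Take $\nu=P_s\mu$, and note that $\sup_s\oW(\mu,P_s\mu)<\infty$ by Lemma~\ref{mom}(b). Thus $P_t\mu$ is Cauchy as $t\to\infty$ in the complete space $(\PP_1,\oW)$. By Fatou's lemma its limit $\pi^N$ satisfies
\begin{equation}\label{fatou}
\pi^N(|\cdot|^2)\le\sup_{t\ge0}(P_t\mu)(|\cdot|^2)<\infty .
\end{equation}
By \eqref{contr}, $P_s\pi^N=\lim_{t\to\infty}P_{s+t}\mu=\pi^N$, and no other law in $\PP_2$ is invariant.

Inequality \eqref{bdIPS} is Proposition~\ref{stab} for $\tX^N$ and the solution started from $\pi^N$, whose defects are at most $\cE_\theta$ and $0$.
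\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmInv}]
The transition kernel of the chain is Gaussian, with covariance $2\theta$ times the identity and a mean that depends continuously on the starting point. It is therefore Feller and has a strictly positive density. By Lemma~\ref{mom}(a), the averages $\nu_k:=\frac1k\sum_{j=1}^k\mu_{\tX^N_{j\theta}}$ have bounded second moments. A subsequence converges weakly, and by the Feller property its limit $\pi_\theta^{{\rm TEM},N}\in\PP_2$ is invariant.

Suppose that $\nu\ne\nu'$ are both invariant. One step of the chain maps the positive and negative parts of $\nu-\nu'$ to measures with strictly positive densities. It therefore strictly decreases the total variation of $\nu-\nu'$, which contradicts invariance.

By convexity and \eqref{bdIPS}, $\oW(\nu_k,\pi^N)\le\Lambda_\eps\cE_\theta/K_\eps+O(1/k)$. Lower semicontinuity gives the stated bound.
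\end{proof}

\section{Proof of the main result for the McKean--Vlasov equation}

The only further input is a classical variance computation; see \cite{Sznitman91}.

\begin{lem}\label{defMV}
Let $\bar X$ solve \eqref{MV} with any initial law in $\PP_2$, and let $\bar X^1,\dots,\bar X^N$ be independent copies of it, $N\ge2$. Then $(\bar X^1,\dots,\bar X^N)$ has defect at most $L_y(N-1)^{-1/2}\sup_t\|\bar X_t\|_2$.
\end{lem}

\begin{proof}
The error in the $i$-th drift is
\[
\xi^i_t=\frac1{N-1}\sum_{j\ne i}\bigl[G\circledast\mu_{\bar X_t}(\bar X^i_t)-G(\bar X^i_t,\bar X^j_t)\bigr].
\]
Given $\bar X^i_t=x$, the summands are independent and centered. Each has second moment at most $\EE|G(x,\bar X_t)-G(x,0)|^2\le L_y^2\,\EE|\bar X_t|^2$. Hence $\EE|\xi^i_t|^2\le L_y^2\,\EE|\bar X_t|^2/(N-1)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmMV}]
For $\mu\in\PP_2$, let $\bar P_t\mu$ be the law at time $t$ of the solution of \eqref{MV} started from $\mu$. Apply Proposition~\ref{stab} to $N$ independent solutions started from $\mu$ and $N$ independent solutions started from $\nu\in\PP_2$. By Lemmas~\ref{defMV} and~\ref{mom}(b), both defects tend to $0$ as $N\to\infty$. The constants do not depend on $N$, so the equality in \eqref{marg} gives
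\[
W_1(\bar P_t\mu,\bar P_t\nu)\le\Lambda_\eps e^{-K_\eps t}\,W_1(\mu,\nu).
\]
The Cauchy argument after \eqref{contr} used the semigroup property of $P_t$ but not its linearity. Applied to $\bar P_t$ with $\mu=\mu_0$, it gives the unique invariant law $\pi^{MV}$ in $\PP_2$, and \eqref{fatou} becomes \eqref{mbound}.

Now fix $N\ge2$. Let $Y=\tX^N$, and let $Y'$ consist of $N$ independent solutions of \eqref{MV} started from $\pi^{MV}$. Then $\mu_{Y'_t}=(\pi^{MV})^{\otimes N}$ for all $t$. By Lemmas~\ref{defTEM} and~\ref{defMV}, the defects are at most $\cE_\theta$ and $L_y\mathfrak m/\sqrt{N-1}$. By \eqref{marg}, the initial distance is $W_1(\mu_0,\pi^{MV})$. Proposition~\ref{stab} is then the second inequality in \eqref{bdMV}. The first follows from \eqref{marg}, because $\tX^N_T$ is exchangeable.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{corMV}]
Average \eqref{bdMV} over $T=\theta,\dots,k\theta$. By convexity, the first marginal of $\nu_k$ satisfies the asserted bound up to $O(1/k)$. Let $k\to\infty$ along the subsequence from the proof of Theorem~\ref{thmInv}, and use lower semicontinuity.
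\end{proof}

\section{Appendix}

\subsection{Moment estimates for the discretization}

The Gaussian inequality \eqref{gauss} and the splitting of the drift error below are taken from \cite{CLLL} and reproved here. The interaction enters the moment bound only through the triangle inequality in $L^q$, so one proof serves all $N\ge1$. We use throughout that the components of $\tX^N$ have the same law.

\begin{proof}[Proof of Lemma \ref{mom}(a)]
Let $Y\in L^q$ be independent of a $d$-dimensional Brownian motion $B$, and put $\phi(s):=\EE|Y+\sqrt2B_s|^q$. Since $\Delta|x|^q=q(d+q-2)|x|^{q-2}$, It\^o's formula and Jensen's inequality give $\phi'\le q(d+q-2)\phi^{1-2/q}$ for $s>0$. Hence
\begin{equation}\label{gauss}
\|Y+\sqrt2B_s\|_q^2\le\|Y\|_q^2+2(d+q-2)s .
\end{equation}

Let $0\le s\le\theta$ and $\gamma:=c_1-\lambda/2$. By \eqref{tame} and {\bf(S)}, $s|b_\alpha(x)|^2\le\lambda(1+|x|^2)$. Together with {\bf(A2)}, this gives
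\begin{equation}\label{step}
|x+sb_\alpha(x)|^2\le(1-2\gamma s)|x|^2+(2c_2+\lambda)s .
\end{equation}
The left side is nonnegative for every $x$, so $1-2\gamma s\ge0$.

Suppose that $Z:=\tX^{1,N}_{k\theta}$ satisfies $\|Z\|_q\le R$, as it does for $k=0$. By \eqref{gauss}, \eqref{step} and the triangle inequality in $L^{q/2}$,
\begin{align*}
\bigl\|Z+sb_\alpha(Z)+\sqrt2(B^1_{k\theta+s}-B^1_{k\theta})\bigr\|_q
&\le\bigl((1-2\gamma s)R^2+2Ds\bigr)^{1/2}\\
&\le R+s(D/R-\gamma R),
\end{align*}
where the last step is $\sqrt{1+2a}\le1+a$. Also $\|G_1(\tX^N_{k\theta})\|_q\le g_0+(L_x+L_y)R$. Since $\gamma-L_x-L_y=\lambda/2$, the choice of $R$ gives
\[
\|\tX^{1,N}_{k\theta+s}\|_q\le R+s\bigl(D/R+g_0-\lambda R/2\bigr)\le R .
\]
By induction on $k$, $\|\tX^{1,N}_t\|_r\le\|\tX^{1,N}_t\|_q\le R$ for all $t\ge0$ and $0<r\le q$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{defTEM}]
Let $t\in[k\theta,(k+1)\theta)$, and write $U:=\tX^N_{k\theta}$ and $V:=\tX^N_t$. The Brownian increment in \eqref{TEM} is centered and independent of $U$. By \eqref{tame}, $\theta^{1-2\alpha}\le1$ and $|G(x,y)|\le K_G(1+|x|+|y|)$,
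\begin{equation}\label{incr}
\EE|V^i-U^i|^2\le2d\theta+2\theta^2\,\EE|b_\alpha(U^i)|^2+2\theta^2\,\EE|G_i(U)|^2\le\sigma^2\theta .
\end{equation}
The error in the $i$-th drift is
\[
\xi^i_t=\bigl[b_\alpha(U^i)-b(U^i)\bigr]+\bigl[b(U^i)-b(V^i)\bigr]+\bigl[G_i(U)-G_i(V)\bigr].
\]
Use \eqref{tame} for the first bracket, {\bf(A1)} and H\"older's inequality with exponents $\frac2{2-\beta}$ and $\frac2\beta$ for the second, and {\bf(A5)} for the third. With \eqref{incr}, this gives
\begin{align*}
\EE|b_\alpha(U^i)-b(U^i)|&\le2K(1+C_{2\varkappa+1})\,\theta^\alpha,\\
\EE|b(U^i)-b(V^i)|&\le L\Bigl(1+2\bigl(C_{\frac{2l}{2-\beta}}\bigr)^{1-\frac\beta2}\Bigr)(\sigma^2\theta)^{\frac\beta2},\\
\EE|G_i(U)-G_i(V)|&\le(L_x+L_y)(\sigma^2\theta)^{\frac12}.
\end{align*}
The right sides add up to $\cE_\theta$.
\end{proof}

\subsection{Moment estimates for the continuous-time equations}

\begin{proof}[Proof of Lemma \ref{mom}(b)]
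By {\bf(W)}, second moments are locally bounded in time, so the stochastic integrals below are martingales. Apply It\^o's formula to $e^{\lambda t}|\bar X_t|^2$, and use \eqref{lyap1} integrated in $y$ against $\mu_{\bar X_t}$. The term $L_y(\EE|\bar X_t|^2-|\bar X_t|^2)$ has mean zero, so
\[
\EE|\bar X_t|^2\le e^{-\lambda t}\,\EE|\bar X_0|^2+C_*/\lambda .
\]
In the same way, \eqref{lyapN} gives $\EE|X^N_t|^2\le e^{-\lambda t}\,\EE|X^N_0|^2+NC_*/\lambda$.
\end{proof}

\begin{remarks}\label{noother}
Every invariant law $\nu$ of \eqref{IPS}, and every invariant law $\nu\in\PP_1$ of \eqref{MV}, lies in $\PP_2$. Indeed, $\nu$ is invariant for the ordinary diffusion $Y$ with drift $F$, respectively $b+G\circledast\nu$. In both cases the generator applied to $|x|^2$ is at most $C-\lambda|x|^2$, so $\EE_x|Y_t|^2\le e^{-\lambda t}|x|^2+C/\lambda$. Invariance and Jensen's inequality give
\[
\nu(|\cdot|^2\wedge n)\le\nu\bigl((e^{-\lambda t}|\cdot|^2)\wedge n\bigr)+C/\lambda .
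\]
Let $t\to\infty$ and then $n\to\infty$.
\end{remarks}

\end{document}
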